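\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\def\vac{|0\rangle}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\fh{\mathfrak{h}}
\def\tw{\mathrm{tw}}
\def\Spin{\mathrm{Spin}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Topological twists and exceptional holonomy]{Topological twists on\\ manifolds with exceptional holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the topological twist of the $G_2$ and $\Spin(7)$ superconformal algebras proposed by Shatashvili and Vafa. After tensoring with one $\beta\gamma$--$bc$ system, each of these algebras contains an explicit twisted $N=2$ superconformal algebra. In particular the BRST charge is the residue of a local field and the twisted stress tensor is exact. The BRST cohomology of every unitary representation is precisely its space of chiral primaries. Applied to the chiral de Rham complex, the twist defines the \emph{half-twisted model} of a manifold with holonomy $G_2$ or $\Spin(7)$. For a compact manifold this is a superconformal vertex algebra with finite dimensional weight spaces, and in the $\Spin(7)$ case its character is the elliptic genus.
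\end{abstract}
\maketitle

\section{Introduction}
A manifold with holonomy $G_2$ or $\Spin(7)$ has no Dolbeault complex. Its place is taken by an elliptic quotient of the de Rham complex, the \emph{canonical complex} \cite{Sal,RC}, which in the two cases reads
\begin{equation}\label{eq:canonical}
\Omega^0\to\Omega^1\to\Omega^2_7\to\Omega^3_1,\qquad\qquad \Omega^0\to\Omega^1\to\Omega^2_7 .
\end{equation}
In this article we construct the chiral extension of \eqref{eq:canonical}, that is, the half-twisted sigma model of such a manifold. The main step is algebraic: we show that the exceptional superconformal algebras admit a topological twist.

The pattern to follow is the Calabi--Yau case. There the smooth chiral de Rham complex of \cite{MSV} carries two commuting $N=2$ structures. Twisting one of them gives an odd derivation $Q$ with $Q^2=0$ and a $Q$-exact Virasoro field of central charge zero. The cohomology of $Q$ is the half-twisted model. It is the cohomology of the holomorphic chiral de Rham complex \cite{Kap}, and its character is the elliptic genus \cite{BL}. Heluani and Zabzine \cite{HZ} developed this construction for generalized Calabi--Yau metric manifolds.

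For $G_2$ and $\Spin(7)$ the $N=2$ algebra is replaced by the two algebras of Shatashvili and Vafa \cite{SV}. These have no $U(1)$ current. They contain instead a minimal model, the tricritical Ising model for $G_2$ and the Ising model for $\Spin(7)$. Shatashvili and Vafa proposed in 1994 to twist by writing this minimal model in terms of a boson and shifting its background charge, and they observed that the total central charge then vanishes. In the $G_2$ case, de Boer, Naqvi and Shomer \cite{dBNS} identified a candidate for the BRST charge, a conformal block of the supercharge. They argued that its cohomology consists of the chiral primary states and related it to \eqref{eq:canonical}; see \cite{ACSST} for later developments. Their model is defined by conformal blocks and not by local fields, and its stress tensor remained conjectural. Heluani \cite{Hel} posed the problem of carrying out these twists on the chiral de Rham complex, so as to obtain vertex algebras with convergent characters.

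We solve both problems. The idea is to exchange the minimal model for the boson of \cite{SV} by \emph{coupling the minimal model, and not the whole theory, to two dimensional gravity}. This requires ghosts $b,c$ and a Liouville field, which together with the boson forms a $\beta\gamma$ system. In the enlarged algebra we define
\[ Q=Q_0+Q_1+Q_2 . \]
Here $Q_0$ is the BRST charge of the minimal string, $Q_1$ is the residue of the gravitationally dressed supercurrent, and $Q_2$ is a second bosonic string BRST charge in which the roles of $b$ and $c$ are interchanged. Theorem \ref{thm:main} states that $Q^2=0$, that the twisted stress tensor is $Q$-exact, and that both belong to a twisted $N=2$ superconformal algebra.

This twist has the predicted properties. On the cohomology of $Q_0$ its stress tensor is that of \cite{SV}, and the leading part of its differential is the conformal block of \cite{dBNS} (Theorem \ref{thm:reduced}). For any unitary representation its cohomology is the space of chiral primaries, and no descendants survive (Theorem \ref{thm:unitary}). On the chiral de Rham complex it produces a superconformal vertex algebra whose weight zero part is the cohomology of \eqref{eq:canonical}. For compact manifolds all weight spaces are finite dimensional, and for $\Spin(7)$ the character is the elliptic genus (Theorem \ref{thm:half}).

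We borrow three things from non-critical string theory. The cohomology of $Q_0$ was computed by Lian and Zuckerman \cite{LZ}. The dressing of the supercurrent is the formula for a generator of the ground ring \cite{Wit}. Our $U(1)$ current is the one used in \cite{GRS,BLNW} to exhibit an $N=2$ structure for $Q_0$ alone.

The article is arranged as follows. Section \ref{sec:va} isolates the part of the Shatashvili--Vafa algebras that we use. Section \ref{sec:grav} introduces the free fields and the theorem of Lian and Zuckerman. In Section \ref{sec:main} we construct the twist, and in Section \ref{sec:coh} we compute its cohomology. Section \ref{sec:cdr} collects what we need about the chiral de Rham complex. Section \ref{sec:half} treats the half-twisted model, and Section \ref{sec:disc} lists the questions left open.

\section{Preliminaries on vertex algebras}\label{sec:va}
Vertex algebras are superalgebras over $\CC$, and we follow \cite{Kac}. We write $T$ for the translation operator, $[a_\lambda a']=\sum_{m\ge0}\lambda^m a_{(m)}a'/m!$ and $aa'=a_{(-1)}a'$. Products are nested from the right.

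For a Virasoro vector $\omega$ put $\omega_m=\omega_{(m+1)}$; we do not assume that $\omega_{-1}=T$. A vector $a$ is \emph{$\omega$-primary of weight $\Delta$} if $\omega_0a=\Delta a$ and $\omega_ma=0$ for $m>0$. In this case the commutator formula gives
\begin{equation}\label{eq:ward}
\begin{aligned}
{}[\omega_m,a_{(k)}]&=[\omega_0,a_{(k+m)}]+m\Delta\,a_{(k+m)},\\
(\omega_{-1}a)_{(k+1)}&=[\omega_0,a_{(k)}]-\Delta\, a_{(k)},
\end{aligned}
\end{equation}
and in particular
\begin{equation}\label{eq:two}
\omega_2(a_{(0)}a)=(\omega_0+\Delta)\,a_{(2)}a .
\end{equation}
An odd vector $G$ is a \emph{Neveu--Schwarz vector} if $[G_\lambda G]=2L+\mathrm{const}\cdot\lambda^2$ and $[L_\lambda G]=(T+\frac32\lambda)G$. The modes $G_r=G_{(r+1/2)}$ and $L_m$ then satisfy the $N=1$ superconformal relations.

We treat the two holonomy groups together, with the following parameters:
\[
\begin{array}{c|ccccc}
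 & n & p & t=1-1/p & c_X=13-6t-6/t & h_0,\dots,h_{p-2}\\ \hline
\Spin(7)&8&4&3/4&1/2&0,\ 1/16,\ 1/2\\
G_2&7&5&4/5&7/10&0,\ 1/10,\ 3/5,\ 3/2
\end{array}
\]
For all $j\in\ZZ$ we put
\[ h_j=\frac{t\,j(j+2)}{4}-\frac j2,\qquad h=h_1=\frac{3t}{4}-\frac12,\qquad h^\perp=\frac32-h . \]

Every module over the simple Virasoro vertex algebra of central charge $c_X$ is a direct sum of irreducible ones \cite{DLM}. These are the modules $\cL_i$ of highest weight $h_i$, $0\le i\le p-2$, and for $p=5$ two more, of highest weights $7/16$ and $3/80$. The fusion product of $\cL_1$ and $\cL_i$ contains only $\cL_{i\pm1}$ \cite{Wang}. Note that the highest weights are distinct modulo $\ZZ$.

\begin{defn}\label{def:exc}
An \emph{exceptional structure} on a vertex algebra $V$ consists of a Neveu--Schwarz vector $G$, with Virasoro vector $L$, and a Virasoro vector $X$ such that
\begin{enumerate}
\item $X$ generates the simple Virasoro vertex algebra of central charge $c_X$,
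\item $X$ commutes with $L^\perp=L-X$,
\item $G$ is $X$-primary of weight $h$.
\end{enumerate}
We denote by $W$ the subalgebra generated by $G$ and $X$.
\end{defn}

\begin{ex}
Consider the image of either algebra of \cite{SV} in the fields on a unitary representation. It has an exceptional structure, where $X$ is the weight two generator of \cite{SV} divided by $8$ for $\Spin(7)$ and by $-5$ for $G_2$. Unitarity is needed only for the simplicity in (1). In both cases $W$ is a quotient of the algebra $\mathcal{SW}(\frac32,2)$, see \cite{GN,Fis}.
\end{ex}

The vector $G$ generates a copy of $\cL_1$, so that
\begin{equation}\label{eq:null}
X_{-1}^2G=t\,X_{-2}G .
\end{equation}
Apply \eqref{eq:two} to $a=G$, first with $\omega=X$ and then with $\omega=L^\perp$. We obtain
\begin{equation}\label{eq:cc}
G_{(2)}G=c_X/h=n,\qquad c^\perp=nh^\perp=6t-25+24/t,
\end{equation}
where $c^\perp$ is the central charge of $L^\perp$. Thus $L$ has central charge $3n/2$. The next lemma is proved in Appendix \ref{app}.

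\begin{lem}\label{lem:W}
On $W$ we have $L_{-1}=T$, and $L_0$ is diagonalizable with eigenvalues in $\frac12\ZZ$. The part of $W$ of weight at most $2$ is spanned by $\vac$, $G$, $X$ and $L^\perp$.
\end{lem}

A \emph{graded $W$-module} is a module $N=\bigoplus N_w$, with real weights $w$ bounded below, on which $G_r$ and $X_m$ lower the weight by $r$ and $m$. The grading need not be given by $L_0$. A vector of $N$ has \emph{type $i$} if it lies in the $\cL_i$-isotypic component. We write $N^{(i)}=\ker(X_0-h_i)$ for the space of $X$-primary vectors of type $i$, and $\pi_i$ for the spectral projection of $X_0$ onto it.

\section{Preliminaries on two dimensional gravity}\label{sec:grav}
Let $\Pi$ be the $\beta\gamma$--$bc$ system generated by the functions $f\in\CC[x,e^{\pm x}]$, an even field $y$ and odd fields $b,c$, with
\[ [y_\lambda f]=\frac{df}{dx},\qquad [b_\lambda c]=1 . \]
It is a subalgebra of the chiral de Rham complex of the line. We write $b_m=b_{(m+1)}$ and $c_m=c_{(m-2)}$. The currents
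\[ J=\tfrac12(Tx+ty),\qquad K=\tfrac12(Tx-ty) \]
commute with each other and satisfy $[J_\lambda J]=-[K_\lambda K]=t\lambda/2$. Their zero modes act on $e^{jx}$ by $tj/2$ and $-tj/2$. Consider the commuting Virasoro vectors
\[
L^J=\frac{JJ+(2-t)TJ}{t},\qquad L^K=-\frac{KK+(1+t)TK}{t},\qquad L^{bc}=-2b\,Tc-(Tb)c .
\]
Their central charges are $-c^\perp$, $26-c_X$ and $-26$. The vector $e^{jx}$ is primary for $L^J$ and for $L^K$, with respective weights
\[ \delta_j=h_j-\frac j2,\qquad \Delta_j=-h_j-j=1-h_{-j-2}. \]
Thus $J$ is the twisted Coulomb gas boson of \cite{SV} and $K$ is the Liouville field.

Let $V$ have an exceptional structure. In $\widehat V=V\otimes\Pi$ we define two Virasoro vectors of central charge zero,
\begin{equation}\label{eq:Ltw}
L^g=X+L^K+L^{bc},\qquad L^\tw=L^\perp+L^J+L^g .
\end{equation}
Since $X+L^K$ has central charge $26$, we have the usual BRST charge
\begin{equation}\label{eq:R0}
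Q_0=(R_0)_{(0)},\qquad R_0=c\,(X+L^K)+bc\,Tc .
\end{equation}
It satisfies $Q_0^2=0$, $Q_0b=L^g$ and $Q_0c=c\,Tc$.

For a graded $W$-module $N$, the space $\widehat N=N\otimes\Pi$ has three gradings. The \emph{momentum} $j$ is the power of $e^x$. The \emph{ghost number} $g$ is the number of $c$'s minus the number of $b$'s. The \emph{weight} extends that of $N$ by giving $x,y,b,c,e^{jx}$ the weights $0,1,2,-1,-3j/2$. We call $j+g$ the \emph{degree}. A ghost state of ghost number $g$ has weight at least $g(g-3)/2$.

Let $D=y_{(0)}-j$ be the derivation which differentiates the polynomial factor of a function. It is locally nilpotent and commutes with $Q_0$. We call the vectors in its kernel \emph{$x$-free}.

Call $j\in\ZZ$ \emph{regular} if $p\nmid j+1$. In this case let $[j]\in\{0,\dots,p-2\}$ be defined by $j+1\equiv\pm([j]+1)\bmod 2p$. By \cite{FF}, the singular vectors in the Verma module covering $\cL_i$ have the weights $h_k$ with $[k]=i$, and $h_k$ occurs at depth $|\lfloor (k+1)/p\rfloor|$ in the embedding diagram. If $k$ is not regular, then $h_k$ does not occur for any irreducible module of the minimal model.

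For such an irreducible module $\cL$ consider the $Q_0$-complex
\[ \cK(\cL,j)=\cL\otimes\CC[x]e^{jx}\otimes\CC[K_{-1},K_{-2},\dots]\otimes(\text{ghosts}). \]
Its \emph{relative subcomplex} consists of the $x$-free vectors killed by $b_0$ and $L^g_0$. We use the following theorem.

\begin{prop}[{\cite{LZ}, \cite{BMP}}]\label{prop:LZ}
The relative subcomplex is acyclic unless $1-\Delta_j$ is the weight of a singular vector in the Verma module covering $\cL$. If there is such a vector, at depth $\ell\ge0$, then the cohomology is one dimensional, of ghost number $1\pm\ell$. The sign is constant on each side of the critical point of the quadratic function $j\mapsto\Delta_j$, and is opposite on the two sides.
\end{prop}

The absolute BRST cohomology is usually twice as large as the relative one. The powers of $x$ were adjoined to remove this doubling; compare \cite{WZ}.

\begin{lem}\label{lem:LZ}
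The complex $\cK(\cL,j)$ is acyclic unless $j$ is regular and $\cL=\cL_{[j]}$. In that case its cohomology is one dimensional, has ghost number $-\lfloor (j+1)/p\rfloor$, and is represented by a relative cocycle.
\end{lem}
\begin{proof}
The critical point of $\Delta_j$ is $-1-1/t$, which lies between $-3$ and $-2$. The vacuum is a non-zero relative class with $j=0$ and $g=0$, so the sign in Proposition \ref{prop:LZ} is negative exactly for $j\ge-2$. Since $1-\Delta_j=h_{-j-2}$ and $[-j-2]=[j]$, the statement holds for the relative subcomplex.

The locally nilpotent part of $L^g_0$ is $\Delta_{j+D}-\Delta_j$. As $j$ is not the critical point, this is $D$ times an invertible operator. Hence $L^g_0$ is surjective on $\ker b_0$, and its kernel there is the relative subcomplex.

Given $z\in\cK(\cL,j)$, choose $z'\in\ker b_0$ with $L^g_0z'=b_0z$ and put $\tilde z=z-Q_0z'$. Then $b_0\tilde z=0$ and $L^g_0\tilde z=b_0Q_0z$. So $\tilde z$ is relative whenever $Q_0z$ is relative. It follows that the inclusion of the relative subcomplex is a quasi-isomorphism.
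\end{proof}

Let $\mathbb F_j=\CC[J_{-1},J_{-2},\dots]$ be the Fock module with $J_0=tj/2$. By Lemma \ref{lem:LZ}, the $Q_0$-cohomology of $\widehat N$ is
\begin{equation}\label{eq:C}
\cC(N)=\bigoplus_{j\ \mathrm{regular}}N^{([j])}\otimes\mathbb F_j .
\end{equation}
The $j$-th summand has degree $j-\lfloor (j+1)/p\rfloor$, so there is exactly one summand in each degree. Let $i=[j]$, let $u\in N^{(i)}_w$, and let $\phi\in\mathbb F_j$ have level $m$. Since relative cocycles are killed by $L^g_0$, the weight of $u\otimes\phi$ is
\begin{equation}\label{eq:weight}
(w-h_i)+\delta_j+m=\Bigl(w-\frac i2\Bigr)+(\delta_j-\delta_i)+m .
\end{equation}
The quadratic function $\delta_j$ has its minimum at $2/t-1$, between $-1$ and $p-1$. The number $j$ is obtained from $i$ by repeated reflections in these two points. Therefore $\delta_j-\delta_i$, which is an integer, is \emph{at least $1$ unless $j=i$}.

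\section{$N=2$ superconformal structure}\label{sec:main}
In this section we construct the twist. The vectors
\[ B=t\,c\,e^{-2x},\qquad C=t^{-1}b\,e^{2x} \]
form a second $bc$ system in $\Pi$, and they are $L^\tw$-primary of weights $2$ and $-1$. Hence $L^\tw-L^{BC}$ commutes with them, where $L^{BC}=-2B\,TC-(TB)C$. Define the odd vectors
\begin{equation}\label{eq:R12}
\begin{aligned}
R_1&=\bigl(b_{-2}c_1-t^{-1}X_{-1}+t^{-1}K_{-1}\bigr)\,Ge^{x},\\
R_2&=C\,(L^\tw-L^{BC})+BC\,TC .
\end{aligned}
\end{equation}
Each $R_k$ is $x$-free, of momentum $k$, degree $1$ and weight $1$.

\begin{thm}\label{thm:main}
Let $V$ be a vertex algebra with an exceptional structure. The odd derivation $Q=(R_0+R_1+R_2)_{(0)}$ of $\widehat V$ satisfies
\[ Q^2=0,\qquad QB=L^\tw . \]
More precisely, put $F=cb-2t^{-1}K$, $\cQ=-QF$ and $\hat c=1-2/t$. Then $\cQ_{(0)}=Q$, and $F,\cQ,B,L^\tw$ satisfy the relations of the twisted $N=2$ superconformal algebra: $\cQ$ and $B$ are $L^\tw$-primary of weights $1$ and $2$, and
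\begin{equation}\label{eq:N2}
\begin{aligned}
{}[F_\lambda F]&=\hat c\lambda, & [L^\tw{}_\lambda F]&=(T+\lambda)F-\tfrac12\hat c\lambda^2,\\
[F_\lambda \cQ]&=\cQ, & [F_\lambda B]&=-B,\\
[\cQ_\lambda \cQ]&=[B_\lambda B]=0, & [\cQ_\lambda B]&=L^\tw+\lambda F+\tfrac12\hat c\lambda^2 .
\end{aligned}
\end{equation}
\end{thm}
\begin{proof}
There are six parts. We first show that $R_1$ is $Q_0$-closed. We then complete $R_0+R_1$ by a vector $R$, found by obstruction theory, so that the resulting charge squares to zero. Next we show that this charge maps $B$ to a multiple of $L^\tw$, and that the multiple is $1$. This forces $R$ to agree with $R_2$ up to a total derivative. The relations \eqref{eq:N2} follow at the end.

We work in $\widehat W$ and put $Q_1=(R_1)_{(0)}$. Let $\widehat W(j,g,w)$ be the part of momentum $j$, ghost number $g$ and weight $w$. The bound on the weight of ghost states and the vanishing of $W_{1/2}$ show that
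\[ \widehat W(2,-2,1)=\widehat W(3,-2,1)=\widehat W(4,-3,1)=\widehat W(-1,0,2)=0 . \]
By Lemma \ref{lem:LZ} there is no $Q_0$-cohomology one ghost number higher. Therefore
\begin{equation}\label{eq:inj}
Q_0\ \text{is injective on}\ \ \widehat W(2,-1,1),\ \widehat W(3,-1,1),\ \widehat W(4,-2,1),\ \widehat W(-1,1,2).
\end{equation}

\smallskip\noindent(1) \textbf{The dressed supercurrent.}
Put $\tilde L=X+L^K$ and $v=Ge^x$. The vector $v$ is $\tilde L$-primary of weight $h+\Delta_1=-1$. On vectors without ghosts, $Q_0$ acts as $\sum_{m\ge-1}c_{-m}\tilde L_m$. We find
\[ Q_0c_1v=2c_1c_0v,\qquad L^g_{-2}c_1v=3c_{-1}v+c_1\tilde L_{-2}v+2b_{-2}c_1c_0v . \]
Since $[Q_0,b_{-2}]=L^g_{-2}$, this gives
\begin{equation}\label{eq:bcv}
Q_0\,b_{-2}c_1v=3c_{-1}v+c_1\tilde L_{-2}v .
\end{equation}
In the Liouville sector $L^K_{-1}e^x=K_{-1}e^x$ and
\[ (L^K_{-1})^2e^x=(K_{-1}^2+K_{-2})e^x=-tL^K_{-2}e^x . \]
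Let $v'=t^{-1}(X_{-1}-L^K_{-1})v$. Using \eqref{eq:null} we get
\[ \tilde L_{-1}v'=\tilde L_{-2}v,\qquad \tilde L_0v'=0,\qquad \tilde L_1v'=2t^{-1}(h-\Delta_1)v=3v . \]
So $Q_0v'$ equals \eqref{eq:bcv}, that is, $Q_0R_1=0$. In particular $[Q_0,Q_1]=0$. We also note that
\begin{equation}\label{eq:bR}
b_{-1}R_1=-b_{-2}v,\qquad b_mR_1=0\quad(m\ge0).
\end{equation}
Applying $Q_0$, we see that $R_1$ is $L^g$-primary of weight $0$ and that $L^g_{-1}R_1=-Q_0b_{-2}v$.

\smallskip\noindent(2) \textbf{Nilpotency.}
The vector $Q_1R_1\in\widehat W(2,0,1)$ is $Q_0$-closed. By \eqref{eq:weight}, the cohomology in this space comes from vectors of $W^{(2)}$ of weight at most $2$. By Lemma \ref{lem:W} there are none. Hence there is $R\in\widehat W(2,-1,1)$ with
\begin{equation}\label{eq:MC}
Q_0R=-\tfrac12Q_1R_1 .
\end{equation}
Since $Q_0DR=0$, the vector $R$ is $x$-free by \eqref{eq:inj}. Put $Q_2=R_{(0)}$. Taking zero modes in \eqref{eq:MC} gives $[Q_0,Q_2]=-Q_1^2$. It follows that
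\[ Q_0(2Q_1R+Q_2R_1)=Q_1^2R_1-Q_1^2R_1=0 . \]
By \eqref{eq:inj}, $2Q_1R+Q_2R_1=0$. The zero mode of this vector is $3[Q_1,Q_2]$, so $[Q_1,Q_2]=0$. Finally
\[ Q_0Q_2R=-Q_1^2R+\tfrac12Q_2Q_1R_1=-\tfrac12Q_1(2Q_1R+Q_2R_1)=0 . \]
Thus $Q_2R=0$ by \eqref{eq:inj}, and $Q_2^2=0$. We have shown that $(Q_0+Q_1+Q_2)^2=0$ on every $\widehat W$-module.

\smallskip\noindent(3) \textbf{The antighost.}
Since $\Delta_{-2}=1$ we have $Q_0B=0$. Then $Q_1B\in\widehat W(-1,1,2)$ is $Q_0$-closed, so it vanishes by \eqref{eq:inj}. Consequently the $x$-free vector $Y=Q_2B\in\widehat W(0,0,2)$ is killed by $Q_0$ and by $Q_1$.

By \eqref{eq:C}, the $Q_0$-cohomology in $\widehat W(0,0,2)$ is spanned by $L^\perp$, $JJ$ and $TJ$. The coboundaries are the vectors $Q_0(fb)$ with $f\in\CC[x]$. The map $f\mapsto Q_0(fb)$ is injective, because $b_0Q_0(fb)=(2+\Delta_D)fb$. So only constant $f$ give $x$-free coboundaries, and
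\[ Y=a_1L^\perp+a_2L^g+a_3t^{-1}JJ+a_4TJ \]
for some constants $a_k$. By skew-symmetry,
\[ Q_1Y=-a_1L^\perp_{-1}R_1-a_2L^g_{-1}R_1-a_3J_{-1}R_1+\Bigl(a_1h^\perp+\frac{t}{4}a_3-\frac t2a_4\Bigr)TR_1 , \]
where $TR_1=L^\perp_{-1}R_1+L^g_{-1}R_1+J_{-1}R_1$.

The three summands of $TR_1$ are non-zero, as one sees by applying $L^\perp_1$, $b_0$ and $J_1$ respectively. They have distinct pairs of eigenvalues for $(L^\perp_0,L^g_0)$, so they are independent. Thus $Q_1Y=0$ gives $a_1=a_2=a_3$ and $a_4=a_1(2-t)/t$. In other words $Y=a_1L^\tw$.

\smallskip\noindent(4) \textbf{The normalization.}
By Lemma \ref{lem:W}, $R=\rho\,bL^\perp e^{2x}+R'$, where $\rho\in\CC$ and $R'$ lies in the subalgebra generated by $X$ and $\Pi$. Comparing coefficients of $L^\perp$ in $Y=R_{(0)}B$ gives $a_1=t\rho$.

To find $\rho$ we apply $b_0L^\perp_2$ to \eqref{eq:MC}. The $L^g$-weight of $be^{2x}$ is $2+\Delta_2=1-2t$, so the left hand side gives
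\begin{equation}\label{eq:lhs}
\tfrac12\rho\,c^\perp(1-2t)\,be^{2x}.
\end{equation}
By \eqref{eq:two} and \eqref{eq:bR}, the right hand side gives
\begin{equation}\label{eq:rhs}
-\tfrac12(L^\perp_0+h^\perp)\,b_0\bigl((R_1)_{(2)}R_1\bigr)=\tfrac12(L^\perp_0+h^\perp)\,(b_{-2}v)_{(3)}R_1 .
\end{equation}
Only leading poles contribute to the last product. We have $v_{(2)}v=ne^{2x}$ and $v_{(m)}v=0$ for $m>2$. Commuting $b_{-2}c_1$, $X_{-1}$ and $K_{-1}$ to the left, with the help of \eqref{eq:ward}, we obtain
\begin{gather*}
(b_{-2}v)_{(3)}\,b_{-2}c_1v=-n\,be^{2x},\\
(b_{-2}v)_{(3)}X_{-1}v=2hn\,be^{2x},\qquad (b_{-2}v)_{(3)}K_{-1}v=\tfrac t2n\,be^{2x}.
\end{gather*}
Since $-1-2h/t+\frac12=(1-2t)/t$, the vector \eqref{eq:rhs} equals $\frac12nh^\perp t^{-1}(1-2t)\,be^{2x}$. Comparing with \eqref{eq:lhs} and using \eqref{eq:cc}, we get $\rho=1/t$. Hence $Q_2B=L^\tw$.

\smallskip\noindent(5) \textbf{The explicit form of $Q_2$.}
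The vector $R_2$ is the usual BRST current of the ghosts $B,C$, so $(R_2)_{(0)}B=L^\tw$ as well. Thus $a=R-R_2$ satisfies $a_{(0)}B=0$.

Factor $\widehat W$ as the $BC$ system tensored with its commutant \cite{GS}. Since $CB=-cb+2Tx$, the number of $C$'s minus the number of $B$'s is $-g$. So every monomial of $a$ contains a $C$. The operator $E=\sum_{m\ge0}C_{(-1-m)}B_{(m)}$ counts the $C$'s and commutes with $T$. Modulo the image of $T$, skew-symmetry gives
\[ Ea\equiv C_{(-1)}\sum_{m\ge0}\frac{(-T)^m}{m!}B_{(m)}a=C_{(-1)}a_{(0)}B=0 . \]
Hence $a$ is a total derivative and $Q_2=(R_2)_{(0)}$. This proves $Q^2=0$ and $QB=L^\tw$.

\smallskip\noindent(6) \textbf{The $N=2$ algebra.}
The first line of \eqref{eq:N2}, together with $[F_\lambda B]=-B$ and $[B_\lambda B]=0$, is a free field computation. Indeed, the level of $F$ is $1-2/t$, and
\[ L^\tw_1F=L^g_1F=-3+2(1+t)/t=-\hat c . \]
On $x$-free vectors $F_{(0)}$ is the degree. By skew-symmetry, $\cQ$ therefore differs from $R_0+R_1+R_2$ by a total derivative, and $F_{(0)}\cQ=\cQ$.

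Applying $Q$ to $[F_\lambda B]=-B$ gives the formula for $[\cQ_\lambda B]$. From it we get
\[ B_{(0)}F_{(2)}\cQ=F_{(2)}(L^\tw-TF)+B_{(2)}\cQ=\hat c-2\hat c+\hat c=0 . \]
The same computation with $(Q_0,b,L^g)$ in place of $(Q,B,L^\tw)$ shows that $b_{(0)}$ kills the momentum zero part of $F_{(2)}\cQ$. For weight reasons, $F_{(2)}\cQ$ is a linear combination of $c$ and $C$, and $F_{(m)}\cQ=0$ for $m>2$. Hence $F_{(2)}\cQ=0$.

Now applying $Q$ to $[F_\lambda F]=\hat c\lambda$ gives $2F_{(1)}\cQ=0$, so $[F_\lambda\cQ]=\cQ$. Applying $Q$ to this relation gives $[\cQ_\lambda\cQ]=0$. Applying $Q$ to $[B_\lambda\cQ]$ gives $[L^\tw{}_\lambda\cQ]=(T+\lambda)\cQ$.
\end{proof}

\section{BRST cohomology and chiral primaries}\label{sec:coh}
We now eliminate the Liouville field and the ghosts, and compare the result with the proposals of \cite{SV,dBNS}.

\begin{thm}\label{thm:reduced}
Let $N$ be a graded $W$-module. The complex $(\widehat N,Q)$ is homotopy equivalent, compatibly with weights, to the space $\cC(N)$ of \eqref{eq:C} with a differential $d$ having the following properties.
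\begin{enumerate}
\item The operator $L^\perp_0+L^J_0$ on $\cC(N)$ is homotopic to zero.
\item For $0\le i<p-2$ there are constants $\kappa_i\ne0$, independent of $N$, such that for $u\in N^{(i)}$ and $1\in\mathbb F_i$,
\[ d(u\otimes1)=\kappa_i\,\pi_{i+1}(G_{-1/2}u)\otimes1+(\text{terms of positive level in }\mathbb F_{i+1}). \]
\end{enumerate}
\end{thm}
Here $L^\perp+L^J$ is the twisted stress tensor of \cite{SV}, and $\pi_{i+1}G_{-1/2}$ is the conformal block of \cite{dBNS} taken between primary vectors.

\begin{proof}
Choose once and for all a homogeneous contraction of each complex $\cK(\cL,j)$ onto its cohomology, with relative cocycles as representatives. This gives maps $\iota:\cC(N)\to\widehat N$ and $\varpi:\widehat N\to\cC(N)$, and a homotopy $\eta$ for $Q_0$. All three preserve momentum and weight.

The operator $\eta(Q_1+Q_2)$ preserves degree and weight and raises the momentum. In a fixed degree and weight only finitely many momenta occur, since the bound $g(g-3)/2$ is quadratic. So the homological perturbation lemma \cite{Cra} applies. It gives a differential
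\begin{equation}\label{eq:d}
d=\sum_{k\ge0}\pm\,\varpi\,(Q_1+Q_2)\bigl(\eta(Q_1+Q_2)\bigr)^k\iota
\end{equation}
and inverse homotopy equivalences $\iota',\varpi'$. These are given by similar series, and differ from $\iota,\varpi$ by terms that raise the momentum.

Put $B'=\varpi'B_{(1)}\iota'$, so that $[d,B']=\varpi'L^\tw_0\iota'$. This operator preserves the degree of $\cC(N)$, hence also the momentum. It is therefore equal to $\varpi L^\tw_0\iota=L^\perp_0+L^J_0$. This proves (1).

In the degrees considered in (2) we have $d=\varpi Q_1\iota$. The level zero part of $d(u\otimes1)$ is thus a finite sum of terms $\pi_{i+1}aG_ra'u$, each raising the weight by $\frac12$. Here $a,a'$ are polynomials in the $X_m$ which do not depend on $N$. Using \eqref{eq:ward}, move the positive modes of $X$ to the right, where they kill $u$, and the negative modes to the left, where $\pi_{i+1}$ kills them. What remains is a multiple $\kappa_i$ of $\pi_{i+1}G_{-1/2}u$.

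That $\kappa_i\neq0$ is shown in part (3) of the proof of Theorem \ref{thm:half}. It is not used before that point.
\end{proof}

Call a $W$-module $N$ \emph{unitary} if it is graded by $L_0$, with non-negative eigenvalues, and has a positive definite Hermitian form for which $G_r^\dagger=G_{-r}$ and $X_m^\dagger=X_{-m}$. The vectors in $N^{(i)}_{i/2}$ are the \emph{chiral primaries}. Their weights for $(X,L^\perp)$ are
\[
\Spin(7):\ (0,0),\ (\tfrac1{16},\tfrac7{16}),\ (\tfrac12,\tfrac12),\qquad
G_2:\ (0,0),\ (\tfrac1{10},\tfrac25),\ (\tfrac35,\tfrac25),\ (\tfrac32,0).
\]

\begin{thm}\label{thm:unitary}
For a unitary module $N$ we have $H^i(\widehat N,Q)\simeq N^{(i)}_{i/2}$ for $0\le i\le p-2$. The cohomology vanishes in all other degrees.
\end{thm}
\begin{proof}
We need the unitarity bound of \cite{GN,dBNS} for vectors which are not assumed to be of highest weight. We claim that if $0\ne u\in N^{(i)}_w$ and $w\le i/2$, then $w=i/2$ and $G_{-1/2}u$ has no component of type $i+1$.

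Unitarity gives $L_0^\perp\ge0$, so vectors of type $i$ have weight at least $h_i$. This settles $i=3$. For $i=0$ we have $w=0$ and $G_{-1/2}u=0$.

Let $i=1$ or $2$, and assume the claim for $i-1$. The vector $G_{1/2}u$ has weight at most $(i-1)/2<h_{i+1}$, so it has type $i-1$. By the claim for $i-1$, it is $X$-primary and $G_{-1/2}G_{1/2}u$ is orthogonal to $u$. Hence $G_{1/2}u=0$.

Commuting $X_{-1}$ with $G_{1/2}^2=L_1$ and using \eqref{eq:ward} gives
\[ \bigl[G_{1/2},[X_0,G_{-1/2}]\bigr]=2hL_0-2X_0 . \]
For $u'=G_{-1/2}u$ we therefore have
\[ \|u'\|^2=2w\|u\|^2,\qquad \langle u',(X_0-h_i)u'\rangle=2(hw-h_i)\|u\|^2 . \]
Since $h+h_i-h_{i-1}=2h_i/i$, these combine to
\[ \langle u',(X_0-h_{i-1})u'\rangle=2h_i\Bigl(\frac{2w}{i}-1\Bigr)\|u\|^2 . \]
The components of $u'$ have types $i\pm1$. So the left hand side is non-negative, and it vanishes only if $u'\in N^{(i-1)}$. The claim follows.

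On $\cC(N)$ the operator $L_0^\perp+L_0^J$ is the weight, so by Theorem \ref{thm:reduced} the cohomology lies in weight zero. By \eqref{eq:weight} and the claim, the weight zero part of $\cC(N)$ is $\bigoplus_iN^{(i)}_{i/2}\otimes1$. By the claim and Theorem \ref{thm:reduced}(2), $d$ vanishes on it.
\end{proof}

\section{Sheaves of vertex algebras}\label{sec:cdr}
Let $(M,g)$ be a Riemannian manifold of dimension $n$ with a parallel $\mathsf H$-structure, where $\mathsf H$ is $\Spin(7)$ or $G_2$. Let $\fh$ be the Lie algebra of $\mathsf H$. Let $U^{\mathrm{ch}}$ be the smooth chiral de Rham complex of $M$ \cite{MSV,HZ}, and put $V=\bigoplus_wV_w$, where $V_w$ is the space of its global sections of weight $w$.

In a chart, $U^{\mathrm{ch}}$ is generated by smooth functions of the coordinates $\gamma^k$, odd fields $\phi^k,\psi_k$ of weight $\frac12$ and even fields $\beta_k$ of weight $1$, with $[\beta_k{}_\lambda f]=\partial_kf$ and $[\psi_k{}_\lambda\phi^l]=\delta_k^l$. It has an odd derivation $S$ with $S^2=T$, $S\gamma^k=\phi^k$ and $S\psi_k=\beta_k$. The sections of weight $\frac12$ are those of $(TM\oplus T^*M)\otimes\CC$. For two such sections, $A_{(0)}A'$ is the natural pairing and $(SA)_{(0)}A'$ is the Dorfman bracket.

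By \cite[Thm.~7.4]{BHS} the expression
\[ G=\phi^k\beta_k+(T\gamma^k)\psi_k-TS\log\sqrt{\det g} \]
defines a global Neveu--Schwarz vector with $G_{(0)}=S$. Its Virasoro vector $L$ gives the weight grading. In coordinates with $\det g=1$ one sees that $G_{(1)}A$ is the divergence of the vector part of $A$.

\subsection*{Symbols}
In a chart, a section is a unique finite sum of monomials in creation operators applied to functions. The \emph{height} of a monomial is the number of $\beta$'s minus the number of $\gamma$'s in it. We say that an operator between weight spaces has \emph{order $\le m$} if its block from height $\nu$ to height $\nu'$ is a differential operator of usual order at most $m+\nu-\nu'$, and is zero when this number is negative. The leading parts of the blocks form its \emph{symbol}, in the sense of Douglis and Nirenberg. Symbols are multiplicative. An operator of order $\le-1$ lowers the height, so it is nilpotent on each weight space.

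Put
\[ \mathsf S=\bigotimes_{m\ge1}\Sym_{q^m}(T_\CC M),\qquad \mathsf F=\bigotimes_{m\ge1}\Lambda_{q^{m-1/2}}(T_\CC M). \]
Letting the creation operators transform as tensors, the monomials of weight $w$ span a vector bundle $\cV_w$. It is graded by height, and $\sum q^w\cV_w=\mathsf S^{\otimes2}\otimes\mathsf F^{\otimes2}$.

\begin{lem}\label{lem:symbol}
There are isomorphisms $V_w\simeq C^\infty(\cV_w)$ with the following property. If all components of a section $a$ have height at most $m$, then its modes have order $\le m$. Their symbols at $\xi\in T^*_oM$ are the corresponding modes of the height $m$ component of $a$, with coefficients frozen at $o$ and with $\beta_{k(0)}$ replaced by $\sqrt{-1}\,\xi_k$.
\end{lem}
\begin{proof}
In a chart, all modes of $\beta_k$ have order $\le1$, including $\beta_{k(0)}=\partial_k$. The fermionic modes have order $\le0$, and the modes of $T\gamma^k$ have order $\le-1$. By Taylor's formula, the field of a function $f$ is multiplication by $f$ up to terms of order $\le-1$. Taking normally ordered products proves the statement in a chart.

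Apply this to the generators of a second chart, whose top components are the tensorial transforms of the old generators. It shows that the transition map between two charts is that of $\cV_w$ up to terms of order $\le-1$. Now glue the local isomorphisms with a partition of unity. In each chart the resulting map $C^\infty(\cV_w)\to V_w$ is the identity plus an operator of order $\le-1$. It is therefore invertible and does not change symbols.
\end{proof}

\subsection*{The two exceptional structures}
Let $\cF$ be the algebra of $n$ free fermions. It contains the currents of $\fh$ at level one. The difference $X$ between the Virasoro vector of $\cF$ and the Sugawara vector of $\fh$ commutes with these currents, and generates the simple Virasoro algebra of central charge $c_X$. We have the standard decomposition (see \cite{SV,dBNS})
\begin{equation}\label{eq:branch}
\cF=\bigoplus_{i=0}^{p-2}\cL_i\otimes\mathsf L_i ,
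\end{equation}
where $\mathsf L_i$ is an integrable module of level one. The $i$-th summand has parity $i$ and lowest weight $i/2$. Its lowest weight space $A^i\subset\Lambda^i\CC^n$ is $\Lambda^0$, $\Lambda^1$, $\Lambda^2_7$ or $\Lambda^3_1$ respectively.

A local $\mathsf H$-frame $v_a$, with dual frame $v^a$, gives two commuting copies $\cF^\pm$ of $\cF$ in $U^\mathrm{ch}$. They are generated by
\[ e^+_a=\frac{v_a+v^a}{\sqrt2},\qquad e^-_a=\frac{v_a-v^a}{\sqrt{-2}} . \]
Let $X^\pm\in\cF^\pm$ be the corresponding copies of $X$.

The next proposition is the geometric input for Theorem \ref{thm:main}. For $G_2$ it is part of the theorem of Rodr\'iguez D\'iaz \cite{RD}. For $\Spin(7)$ it was conjectured in \cite{EHKZ}. We include a proof that covers both cases.

\begin{prop}\label{prop:two}
The vectors $X^\pm$ are global sections. There is a decomposition $G=G^++G^-$ such that $(G^+,X^+)$ and $(G^-,X^-)$ are commuting exceptional structures on $V$. Their Virasoro vectors satisfy $L^++L^-=L$.
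\end{prop}
\begin{proof}
Near any point, two $\mathsf H$-frames are joined by a smooth path of frames. The derivative of $e^\pm_a$ along the path is $\zeta_{(0)}e_a^\pm$, where $\zeta$ is a sum of products of functions with $\fh$-currents of $\cF^\pm$. Hence the derivative of $X^\pm$ is $\zeta_{(0)}X^\pm$. This vanishes, because $X^\pm$ commutes with functions and with these currents. So $X^\pm$ is global.

Fix a frame, and let $e_\alpha$ run over the $e_a^\pm$. By \cite{GS}, locally $U^\mathrm{ch}=\cF^+\otimes\cF^-\otimes Z$, where $Z$ is the commutant of the fermions. By Lemma \ref{lem:symbol}, the top component of a vector in $Z$ contains no fermions, so $Z$ has integer weights. Thus
\begin{equation}\label{eq:Gframe}
G=\sum_\alpha e_\alpha P_\alpha+\Theta,\qquad P_\alpha\in Z_1,\quad \Theta\in(\cF^+\otimes\cF^-)_{3/2}\otimes C^\infty .
\end{equation}
The coefficients of $\Theta$ are given by $e_{\alpha(1)}G$ and $e_{\alpha(0)}e_{\alpha'(0)}e_{\alpha''(0)}G$. By skew-symmetry these are, up to sign, the divergences of the $e_\alpha$ and the structure functions of their Dorfman brackets. So they are constant linear combinations of the Levi-Civita connection coefficients of the frame. As the $\mathsf H$-structure is parallel, the frame can be chosen so that they vanish at any given point.

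Let $G^\pm$ be the part of \eqref{eq:Gframe} which is odd in $\cF^\pm$. By \eqref{eq:branch} this parity is determined by $X_0^\pm$, so $G^\pm$ is global. Let $\Xi$ be one of the global sections $(X^\pm_0-h)G^\pm$ and $X^\mp_0G^\pm$. The first sum in \eqref{eq:Gframe} does not contribute to $\Xi$. Hence $\Xi$ lies in $(\cF^+\otimes\cF^-)_{3/2}\otimes C^\infty$, with coefficients linear in those of $\Theta$.

Since $\Xi$ commutes with functions, the expressions $A_{(1)}\Xi$ and $A_{(0)}A'_{(0)}A''_{(0)}\Xi$ are $C^\infty$-linear in the sections $A,A',A''$ of weight $\frac12$. These tensors determine $\Xi$, and at each point they vanish in a suitable frame. So $\Xi=0$. We conclude that $G^\pm$ is $X^\pm$-primary of weight $h$ and commutes with $X^\mp$.

The vector $L$ differs from the Virasoro vector of $\cF^+\otimes\cF^-$ by an element of $Z$. Hence $X^\pm$ commutes with $L-X^\pm$, and the parity automorphism of $\cF^+$ fixes $L$. Applying this automorphism to the Neveu--Schwarz relations gives
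\[ [L_\lambda G^\pm]=(T+\tfrac32\lambda)G^\pm,\qquad [G^+{}_\lambda G^-]+[G^-{}_\lambda G^+]=0 . \]
Write $[G^-{}_\lambda G^+]=a_0+\lambda a_1+\lambda^2a_2$. By skew-symmetry, the second relation says that $a_2=0$ and $2a_0=Ta_1$. Since $G^-$ commutes with $X^+$, the $a_k$ are $X^+$-primary of weight $h$. Therefore $0=X^+_1Ta_1=2ha_1$, and $G^+$ commutes with $G^-$.

Finally, skew-symmetry gives $[G^\pm{}_\lambda G^\pm]=2L^\pm+\lambda Tf^\pm+\lambda^2f^\pm$, where $f^\pm$ are functions. Here $L^++L^-=L$ and $f^++f^-$ is constant. Since $f^\pm$ commutes with $G^\mp$, both functions commute with $G$. So $Sf^\pm=0$ and they are locally constant, with value fixed by \eqref{eq:cc}. Since $L^\mp$ commutes with $G^\pm$ and $X^\pm$, all conditions of Definition \ref{def:exc} hold.
\end{proof}

Note that $X^\pm$ has height at most $0$ and that $G^\pm=h^{-1}X^\pm_0G$ has height at most $1$. With $\beta_a=v_a^k\beta_k$, Lemma \ref{lem:symbol} gives the top components
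\begin{equation}\label{eq:top}
G^\pm\sim\frac{1}{\sqrt{\pm2}}\sum_ae^\pm_a\beta_a,\qquad L^\pm\sim\pm\frac14\sum_a\beta_a\beta_a .
\end{equation}

\section{Half-twisted model}\label{sec:half}
Theorem \ref{thm:main}, applied to $(G^+,X^+)$, makes $U^\mathrm{ch}\otimes\Pi$ a sheaf of differential graded vertex algebras. We denote its differential by $Q^+$.

\begin{defn}
The \emph{half-twisted model} of $M$ is the vertex algebra
\[ H_{\mathrm{ch}}(M)=H^\bullet(V\otimes\Pi,Q^+). \]
We write $H^r_w(M)$ for its part of degree $r$ and weight $w$.
\end{defn}

We denote the bundles associated with the spaces $A^i$ by the same symbols. Let $E$ be the trivial line bundle or $TM$. The \emph{canonical complex with coefficients in $E$} is $C^\infty(A^\bullet\otimes E)$, with the exterior covariant derivative followed by the projection onto $A^\bullet$. For trivial $E$ it is \eqref{eq:canonical}.

\begin{thm}\label{thm:half}
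Let $M$ have holonomy contained in $G_2$ or $\Spin(7)$.
\begin{enumerate}
\item The classes of $G^-$ and $X^-$ define an exceptional structure on $H_{\mathrm{ch}}(M)$. The class of $L^-$ is a conformal vector, and $L_0^-$ is the weight.
\item $H^\bullet_0(M)$ and $H^\bullet_{1/2}(M)$ are the cohomologies of the canonical complex with trivial coefficients and with coefficients in $TM$, respectively.
\item If $M$ is compact, then $\bigoplus_rH^r_w(M)$ is finite dimensional for every $w$.
\item If $M$ is compact and $\mathsf H=\Spin(7)$, then the character is the elliptic genus:
\[ \sum_{r,w}(-1)^rq^w\dim H^r_w(M)=\int_M\hat A(M)\,\ch\bigotimes_{m\ge1}\bigl(\Sym_{q^m}T_\CC M\otimes\Lambda_{q^{m-1/2}}T_\CC M\bigr). \]
\end{enumerate}
\end{thm}
\begin{proof}
We use the complex $\cC(V)$ of Theorem \ref{thm:reduced}. By \eqref{eq:branch}, $V^{(i)}$ has weights at least $i/2$. So by \eqref{eq:weight} the weights of $\cC(V)$ are non-negative, and each $\cC(V)_w$ is a finite sum of spaces $V^{(i)}_{w'}$.

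\smallskip\noindent(1) \textbf{The conformal structure.}
The minus sector commutes with the plus sector and with $\Pi$. Hence it is killed by $Q^+$ and commutes with all maps in the proof of Theorem \ref{thm:reduced}. On $V\otimes\Pi$ we have $T=L^-_{-1}+L^\tw_{-1}$, and the last term is exact. Since $L=L^++L^-$, Theorem \ref{thm:reduced}(1) reads
\begin{equation}\label{eq:homotopy}
[d,B']=w-L^-_0\qquad\text{on }\cC(V)_w .
\end{equation}
This proves the first statement.

\smallskip\noindent(2) \textbf{Low weights.}
For $w=0$ and $w=\frac12$, only the momenta $j=0,\dots,p-2$ occur in \eqref{eq:weight}, and only at level zero. The local decomposition $\cF^+\otimes\cF^-\otimes Z$ identifies the degree $i$ part of $\cC(V)_w$ with $C^\infty(A^i\otimes E)$. Here $E$ is trivial for $w=0$, and is the copy of $TM$ spanned by the $e_a^-$ for $w=\frac12$.

We compute $\pi_{i+1}G^+_{-1/2}$ at a point, in a frame whose connection coefficients vanish there. The result has weight zero in $Z$. So the coefficients of $\Theta$ in \eqref{eq:Gframe} enter undifferentiated and do not contribute, and $P_\alpha$ enters only through its zero mode. From $Sf=df$ we see that the coefficient of $e_a^+$ acts on functions as $v_a/\sqrt2$. Hence $d$ is $\kappa_i/\sqrt2$ times the differential of the canonical complex. The second statement follows once we know that $\kappa_i\ne0$.

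\smallskip\noindent(3) \textbf{Ellipticity.}
On each $V_{w'}$ the projection $\pi_i$ is a polynomial in $X_0^+$. So it has order $\le0$, and its symbol is a parallel projection $\bar\pi_i$ of $\cV_{w'}$ which preserves height. The operator $\pi_i\bar\pi_i+(1-\pi_i)(1-\bar\pi_i)$ is the identity up to order $\le-1$, and it identifies the sections of $\bar\pi_i\cV_{w'}$ with $V^{(i)}_{w'}$. In this way $\cC(V)_w$ becomes a finite complex of sections of vector bundles $\cC^r_w$ associated with the $\mathsf H$-structure.

By the density theorem, a linear map between finite dimensional subspaces of an irreducible module $\cL$ is induced by a polynomial in the $X_m$. So in \eqref{eq:d}, and in the similar formula for $B'$, the maps $\iota,\varpi,\eta$ act on $V$ through polynomials in the modes of $X^+$, which have order $\le0$. The operator $B_{(1)}$ acts only on $\Pi$. By \eqref{eq:R12}, \eqref{eq:top} and Lemma \ref{lem:symbol}, $Q_k$ acts on $V$ through operators of order $\le k$.

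Now $Q_k$ raises the momentum by $k$, and $B_{(1)}$ lowers it by $2$. Hence if the momenta of $\cC^r_w$ and $\cC^{r+1}_w$ differ by $k\in\{1,2\}$, then between these two bundles $d$ has order $\le k$ and $B'$ has order $\le2-k$. Their symbols are induced by $\mathsf H$-equivariant polynomial maps on $\mathbb R^n$.

Take symbols of order $2$ in \eqref{eq:homotopy}. By \eqref{eq:top}, the right hand side gives
\[ -\frac14|\xi|^2+\frac12\sum_a\sum_{m>0}\beta_{a(-m)}\beta_{a(m)} . \]
The second term raises the height and is nilpotent, so this symbol is invertible for $\xi\ne0$. It follows that the symbol sequence of $d$ is exact for $\xi\neq 0$.

For $w=0$ the ranks in this sequence are $1,8,7$ or $1,7,7,1$, so none of its maps is zero. Thus $\kappa_i\ne0$. This completes the proofs of the second statement and of Theorem \ref{thm:reduced}.

Let $M$ be compact. Conjugate $d$ by the invertible operator which is $(1+\nabla^*\nabla)^{(\nu-j)/2}$ in height $\nu$ and momentum $j$. The result is an elliptic complex of pseudodifferential operators of usual order zero, with the same symbol on the unit sphere bundle. Its cohomology is finite dimensional.

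\smallskip\noindent(4) \textbf{The character.}
A maximal torus of $\Spin(7)$ fixes no non-zero vector of $\mathbb R^8$. Under this condition, the index of an elliptic complex whose symbol is associated with the $\mathsf H$-structure depends only on the alternating sum of the underlying representations \cite[Prop.~2.17]{AS}. We compute this sum.

Let $\chi_i=\operatorname{tr}_{\cL_i}q^{X_0}$. For $p=4$ we have $\delta_j=h_{2-j}-\frac12$, and $j\equiv[j]\bmod2$. The character formula for the minimal model \cite{FF} therefore gives
\[ \prod_{m\ge1}(1-q^m)^{-1}\sum_{[j]=i}(-1)^{j-\lfloor(j+1)/4\rfloor}q^{\delta_j}=(-1)^iq^{-1/2}\chi_{2-i} . \]
Grade $\mathsf L_i$ by its Sugawara weight. By \eqref{eq:C}, \eqref{eq:weight} and \eqref{eq:branch},
\begin{equation}\label{eq:euler}
\sum_{r,w}(-1)^rq^w\,\cC^r_w=q^{-1/2}\,\mathsf S^2\,\mathsf F\,\bigl(\chi_2\mathsf L_0-\chi_1\mathsf L_1+\chi_0\mathsf L_2\bigr).
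\end{equation}

The half-spin representations are $\Sigma^+=A^0\oplus A^2$ and $\Sigma^-=A^1$. Triality takes $\fh$ to the standard $\mathfrak{so}(7)\subset\mathfrak{so}(8)$, and $X$ to the Virasoro vector of the remaining free fermion. It follows that the level one modules of $\mathfrak{so}(8)$ generated by $\Sigma^+$ and $\Sigma^-$ are
\[ \cL_2\otimes\mathsf L_0\ \oplus\ \cL_0\otimes\mathsf L_2\qquad\text{and}\qquad \cL_1\otimes\mathsf L_1 . \]
These are the even and odd parts of the Ramond module of $\cF$. So the bracket in \eqref{eq:euler} equals
\[ q^{1/2}(\Sigma^+-\Sigma^-)\bigotimes_{m\ge1}\Lambda_{-q^m}(T_\CC M)=q^{1/2}(\Sigma^+-\Sigma^-)\,\mathsf S^{-1}. \]
Hence \eqref{eq:euler} is $(\Sigma^+-\Sigma^-)\,\mathsf S\,\mathsf F$. This is also the alternating sum for the Dirac operator with coefficients in $\mathsf S\otimes\mathsf F$, whose index is the stated integral.
\end{proof}

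\begin{rem}
The elliptic genus of a $\Spin(7)$ manifold was decomposed into characters of the Shatashvili--Vafa algebra in \cite{BHKPW}. Theorem \ref{thm:half} provides an actual graded representation of that algebra with this character, which is itself a vertex algebra.
\end{rem}

One may also twist both sectors, using two copies of $\Pi$. Then $V\otimes\Pi\otimes\Pi$ contains two commuting $N=2$ structures, as in the situation of \cite{HZ}. The following is the exceptional counterpart of the $A$- and $B$-models.

\begin{prop}
The complex $(V\otimes\Pi\otimes\Pi,\,Q^++Q^-)$ is quasi-isomorphic to the total complex of $C^\infty(A^\bullet\otimes A^\bullet)$, with the two projected covariant derivatives as differentials.
\end{prop}
\begin{proof}
The zero mode of the sum of the two twisted stress tensors is exact, and its semisimple part is the weight. So the cohomology lies in weight zero. Contract with respect to $Q_0^++Q_0^-$ as in Theorem \ref{thm:reduced}. By \eqref{eq:weight} and \eqref{eq:branch}, applied to each sector, the weight zero part of the result is $\bigoplus C^\infty(A^i\otimes A^{i'})$, with momenta $(i,i')$. On it the degree is the total momentum, so only $Q_1^\pm$ contribute to the differential. They are computed as in part (2) above, and the non-zero constants are removed by rescaling the summands.
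\end{proof}

This is the double complex proposed for the topological $G_2$ and $\Spin(7)$ strings in \cite{dBNS,ACSST}.

\section{Discussion}\label{sec:disc}
We have shown that the exceptional superconformal algebras acquire $N=2$ supersymmetry once a $\beta\gamma$--$bc$ system is adjoined, and that the resulting twist has the stress tensor and the cohomology predicted in \cite{SV,dBNS}. Theorems \ref{thm:main} and \ref{thm:unitary} apply to the Neveu--Schwarz sector of any unitary theory with this symmetry. Theorem \ref{thm:half} concerns the chiral de Rham complex. We do not construct the unitary sigma model itself. The following questions remain open.
\begin{itemize}
\item In weights $0$ and $\frac12$ the half-twisted model lies in degrees $0,\dots,p-2$. We have not proved this in higher weights, where Theorem \ref{thm:unitary} does not apply because $V$ is not unitary. Nor do we know how $H_{\mathrm{ch}}(M)$ varies with the metric.
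\item The construction of \cite{HZ} allows for an $H$-flux and a dilaton, which we have not included. Theorem \ref{thm:main} applies to any such background for which the analog of Proposition \ref{prop:two} holds.
\item The antighost $B$ is the local datum needed to couple the twisted theory to topological gravity. It would be interesting to use it to define the amplitudes of higher genus considered in \cite{dBNS}.
\end{itemize}

\appendix
\section{The algebra generated by $G$ and $X$}\label{app}
We prove Lemma \ref{lem:W}. The operators $L_{-1}$ and $T$ agree on $G$ and $X$, hence on $W$. Therefore $W$ is graded by $L_0$. Put $\dot G=X_{-1}G$. The vectors $G,L,X,\dot G$ have weights $\frac32,2,2,\frac52$. It suffices to show that their non-negative products are normally ordered polynomials in these four vectors and their derivatives. Such polynomials then span $W$, by the usual induction on the weight, and the lemma follows.

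By \eqref{eq:null} we have $X_{(0)}\dot G=t\,XG$. All other products with $X$ or $L$ follow from the Virasoro relations. By \eqref{eq:ward},
\[ \dot G_{(k+1)}a=(X_0-h)G_{(k)}a-G_{(k)}X_0a . \]
Let $P$ be the span of $\vac,L,X,TL,TX$. It is stable under $X_0$. Since $G_{(-1)}G=TL$, the formula with $a=G$ shows that $\dot G_{(k)}G\in P$ for $k\ge0$. By skew-symmetry, $G_{(k)}\dot G\in P$ for $k\ge0$. The formula with $a=\dot G$ then gives $\dot G_{(k)}\dot G\in P$ for $k\ge1$. The remaining product is
\[ \dot G_{(0)}\dot G=X_{-1}G_{(0)}\dot G-t\,G_{(0)}(XG). \]
It has the required form because $X_{-1}$ and $G_{(0)}$ are derivations. \qed

\end{document}
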